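\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A short proof of the tight bound for\\ two rounds of clique queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of finding a large clique in $G\sim G(n,\frac12)$ using two rounds of $n^\de$ edge queries. Feige and Ferster [2021] showed that the clique found is unlikely to have more than about $\frac43\de\log n$ vertices, which is best possible for $1\le\de\le\frac65$. We give a one-page, self-contained proof. We keep their observation about maximum matchings, and replace their round-by-round analysis by a single use of independence: each potential clique is tested by running the algorithm with part of that clique planted in $G$. The proof has no error terms and gives an explicit bound on the probability of success. Their other two bounds for two rounds follow from the same argument, as special cases of one formula.
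\end{abstract}

\section{Introduction}

The clique query problem of Feige, Gamarnik, Neeman, R\'acz and Tetali \cite{FGNRT} asks how large a clique one can exhibit in a random graph after inspecting only a small part of it. The input is a graph $G\sim G(n,\frac12)$ on a known vertex set $V$. A query is a pair of vertices, and the answer is positive if this pair is an edge of $G$. Computation is unlimited, and only queries are counted. The pairs that were answered positively form a graph $G'$ on $V$, and the algorithm tries to make $G'$ contain a large clique. All logarithms are in base~2.

The queries are asked in rounds, and those of a round may depend only on the answers from earlier rounds. We take algorithms to be deterministic, since the coins of a randomized algorithm can be fixed to their best value. A two-round algorithm therefore consists of a fixed set of pairs $Q_1$, and a set of pairs $Q_2(G)$ that depends on the input $G$ only through the answers to $Q_1$.

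\begin{definition}
Let $l\in\mathbb N$ and $1\le\de<2$. We write $\al_*(\de,l)$ for the supremum of all $\al$ for which some algorithm, with $l$ rounds of at most $n^\de$ queries each, has the following property. For all large $n$, with probability at least $\frac12$, the graph $G'$ has a clique on at least $\al\log n-o(\log n)$ vertices. We define $\al_*((\de_1,\de),2)$ in the same way, allowing $n^{\de_1}$ queries in round~1 and $n^\de$ queries in round~2.
\end{definition}

\subsection{Previous results}

The following is known.
\begin{enumerate}
\item Feige et al.\ \cite{FGNRT} showed that $\al_*(\de,1)=\de$ and that $\al_*(\de,l)<2$ for every $l$. They also gave the two-round algorithms recalled in Section~\ref{sec:algorithms}.
\item Alweiss, Ben Hamida, He and Moreira \cite{ABHM} proved the upper bound $1+\sqrt{1-(2-\de)^2/2}$, for any number of rounds.
\item Feige and Ferster \cite{FF} proved, as their main theorem, that $\al_*(\de,2)\le\frac43\de$. They also proved two more bounds for two rounds and $\de>\frac65$, and bounds for three rounds.
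\item Cs\'oka and Pongr\'acz \cite{CP} improved the upper bounds for all $l\ge3$. Their framework also gives a second proof of the bounds of \cite{FF} on $\al_*(\de,2)$.
\end{enumerate}

\section{Our Results}

Our contribution is a simpler proof of the main theorem of \cite{FF}, which we obtain in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that an algorithm makes two rounds of at most $q$ queries each, and let $k\ge\frac43\log q$ be a positive even integer. Then $G'$ contains a clique of size $k$ with probability at most $2^k/(k/2)!$. Consequently, for every $1\le\de<2$:
\[\al_*(\de,2)\le\frac43\de.\]
\end{theorem}

The idea is as follows. We define a random family of at most $\binom{2q}{k/2}$ vertex sets, the candidates, which includes every $k$-clique of $G'$. It is designed so that the event that a given set is a candidate is independent of about three quarters, at least, of the pairs inside that set. The theorem then follows from the calculation that one would do for a single round, with $\frac38k^2$ random pairs in place of $\frac12k^2$.

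With a few more lines, the same argument handles large $\de$.

\begin{theorem}\label{thm:large}
For every $\frac65\le\de<2$ and $\frac32-\frac\de4\le\de_1<2$:
\[\al_*((\de_1,\de),2)\le 1+\sqrt{1-(2-\de_1)(2-\de)}.\]
\end{theorem}

For $\de_1=\de$ the right hand side is $1+\sqrt{(\de-1)(3-\de)}$, and for $\de_1=\frac32-\frac\de4$ it is $1+\frac\de2$. These two cases are Theorems 2.2 and 2.3 of \cite{FF}. We do not treat three or more rounds.

\section{Related Work}

Searching a random graph for a subgraph by edge queries was first studied by Ferber, Krivelevich, Sudakov and Vieira, for Hamilton cycles \cite{FKSV1} and long paths \cite{FKSV2}. Conlon, Fox, Grinshpun and He \cite{CFGH} considered cliques of fixed size, and R\'acz and Schiffer \cite{RS} considered planted cliques.

We know of two earlier proofs of the bound $\frac43\de$, and ours is closest to the original one \cite{FF}. That proof splits the algorithm into constrained algorithms, one for each signature. A signature records the size of a maximum first-round matching in the output clique, and two counts of queried pairs. For each signature, the proof defines candidate and feasible sets for round~1, then candidate and feasible pairs of sets for round~2, and bounds their expected numbers in two stages. A general lemma then converts these estimates into a max--min problem over signatures.

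The second proof \cite{CP} is part of a theory for any number of rounds. It labels the pairs of the clique by their rounds, and looks for a matching with few critical pairs, namely pairs that were queried before a matching edge that they touch. The bound on $\al_*(\de,l)$ is expressed through the extremal density $\gamma(l)$ of critical pairs, and $\gamma(2)=\frac14$.

Two of our ingredients come from these works. Counting vertex sets by their matchings goes back to \cite{FGNRT}. Our Lemma~\ref{lem:matching} is Lemma~5.2 of \cite{FF}, and we prove it by the switch of two edges that appears in \cite{CP} and in the three-round analysis of \cite{FF}. What we add is the definition of a candidate by planting. Planting is a standard device in random graphs. Here it makes it unnecessary to know how the pairs of the clique are divided between the rounds. As a result there are no signatures or constrained algorithms, no feasible sets, and no conditioning on the history of the algorithm.

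\section{Preliminaries}

For $A\subseteq V$, we write $G+A$ for the graph obtained from $G$ by turning every pair inside $A$ into an edge. This graph is a legitimate input. Hence $Q_2(G+A)$ is well defined, and obeys the same bound on its size as $Q_2(G)$.

\subsection{Algorithms - lower bounds}\label{sec:algorithms}

The following result is needed only to see that Theorem~\ref{thm:main} is tight.

\begin{theorem}[{\cite[Section 2.2]{FGNRT}}]\label{thm:lower}
For every $1\le\de<2$, we have $\al_*(\de,2)\ge\min\{\frac43\de,\,1+\frac\de2\}$.
\end{theorem}

We recall the algorithm, omitting lower order terms. Let $\sigma=\min\{\frac\de6,\frac12-\frac\de4\}$, and fix disjoint sets $S$ and $T$ of sizes $n^\sigma$ and $n^{\de/2+2\sigma}$.

\textbf{Round 1:} Query the pairs inside $S$ and between $S$ and $T$. This reveals a clique $S'\subseteq S$ of size $2\sigma\log n$, with $n^{\de/2}$ common neighbors in $T$.

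\textbf{Round 2:} Query the pairs inside this set of common neighbors. This reveals a clique of size $\de\log n$, which is returned together with $S'$.

\section{Upper Bounds}

\subsection{Tight bound for small $\de$}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every set $K$ of $k$ vertices, fix a maximum matching $M_K$ among the pairs of $Q_1$ inside $K$. Let $A_K$ be the set of matched vertices, and let $B_K=K\setminus A_K$. Let $F_K$ be the set of pairs of $Q_1$ inside $K$ that have an endpoint in $B_K$. Since $Q_1$ is fixed, none of these objects depends on $G$. We use the following lemma, whose proof closes this subsection.

\begin{lemma}\label{lem:matching}
No pair of $Q_1$ lies inside $B_K$. If $|M_K|=m$, then
\[|F_K|\le m(k-2m)\le k^2/8.\]
\end{lemma}

Call $K$ a \emph{candidate} if every pair inside $B_K$ belongs to $Q_2(G+A_K)$. We make three observations.

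\begin{enumerate}
\item \emph{Every $k$-clique $K$ of $G'$ is a candidate.} Indeed, for such a clique $G+A_K=G$, and the pairs inside $B_K$ were all queried, but not in round~1.

\item \emph{For every $G$ there are at most $\binom{2q}{k/2}$ candidates.} For some $m$, a candidate $K$ is the union of $m$ pairs from $Q_1$ (the matching $M_K$) and $\frac k2-m$ pairs from $Q_2(G+A_K)$ (any pairing of $B_K$). The first choice determines $A_K$, and hence the set from which the second choice is made. So the number of candidates is at most $\sum_m\binom qm\binom q{k/2-m}=\binom{2q}{k/2}$.

\item \emph{The event that $K$ is a candidate is independent of the pairs inside $K$ that are not in $F_K$.} On input $G+A_K$, a query inside $A_K$ is answered positively whatever $G$ is. So $Q_2(G+A_K)$ is determined by the status in $G$ of those pairs of $Q_1$ that are not inside $A_K$. The only such pairs inside $K$ are the pairs of $F_K$.
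\end{enumerate}

If $K$ is a clique of $G'$, then it is a candidate, and all its pairs outside $F_K$ are edges of $G$. These two events are independent, so
\begin{equation}\label{eq:key}
\Prob(K\text{ is a clique of }G')\le 2^{|F_K|-\binom k2}\cdot\Prob(K\text{ is a candidate}).
\end{equation}
Now sum over $K$. The probabilities on the right add up to the expected number of candidates. Hence the expected number of $k$-cliques in $G'$ is at most
\[
2^{k^2/8-\binom k2}\binom{2q}{k/2}\le\frac{2^k}{(k/2)!}\left(q\,2^{-3k/4}\right)^{k/2}\le\frac{2^k}{(k/2)!},
\]
where the last inequality uses $k\ge\frac43\log q$. This proves the first statement.

For the second, let $q=\lfloor n^\de\rfloor$ and let $k$ be the smallest even integer that is at least $\frac43\de\log n$. The probability that $G'$ has a clique of size $k$ or more tends to $0$, so $\al_*(\de,2)\le\frac43\de$.
\end{proof}

Together with Theorem~\ref{thm:lower}, this determines $\al_*(\de,2)$ for small $\de$.

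\begin{corollary}
If $1\le\de\le\frac65$, then $\al_*(\de,2)=\frac43\de$.
\end{corollary}

\begin{proof}[Proof of Lemma \ref{lem:matching}]
A pair of $Q_1$ inside $B_K$ could be added to $M_K$, so there is none. Split $B_K$ arbitrarily into $(k-2m)/2$ disjoint pairs. Consider one such pair $xy$ and one edge $uv\in M_K$. The set $Q_1$ cannot contain both $ux$ and $vy$, or both $uy$ and $vx$, because we could then replace $uv$ by two edges and enlarge $M_K$. So at most two pairs of $Q_1$ join $\{u,v\}$ to $\{x,y\}$. Summing over $uv$ and $xy$ gives $|F_K|\le m(k-2m)$, which equals $\frac18\big(k^2-(k-4m)^2\big)$.
\end{proof}

\subsection{Bound for large $\de$}

When $\de$ is large, it may be cheaper to choose the vertices of $B_K$ directly from $V$. This is the second estimate used in \cite{FF}. Comparing the two estimates per vertex of $B_K$ leaves a function of one variable whose maximum is easy to locate.

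\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $\beta=1+\sqrt{1-(2-\de_1)(2-\de)}$. The assumption on $\de_1$ gives $(2-\de_1)(2-\de)\le1-\de^2/4$, so $\beta\ge1+\frac\de2$. Fix $\epsilon>0$, and let $k=\al\log n$ be the smallest even integer that is at least $(\beta+\epsilon)\log n$.

We keep the notation of Section~\ref{sec:small}. Let $X_m$ be the number of $k$-cliques $K$ of $G'$ with $|M_K|=m$, and put $b=k-2m$. As in the second observation, at most $n^{\de_1m}n^{\de b/2}$ candidates have $|M_K|=m$. So \eqref{eq:key} and Lemma~\ref{lem:matching} give
\[\E[X_m]\le n^{\de_1m}\big(n^{\de/2}\,2^m\big)^b\,2^{-\binom k2}.\]
Also, at most $n^{\de_1m}n^b$ sets $K$ have $|M_K|=m$, and each is a clique of $G$ with probability $2^{-\binom k2}$. So the same inequality holds with $n$ in place of $n^{\de/2}\,2^m$. Writing $m=\mu\log n$ and taking the better bound, we get
\[
\E[X_m]\le 2^{k/2}\cdot2^{(c(\mu)-\al^2/2)\log^2n},\qquad
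c(\mu)=\de_1\mu+(\al-2\mu)\min\Big\{\frac\de2+\mu,\,1\Big\}.
\]

The continuous function $c$ is maximized at $\mu_0=1-\frac\de2$. Indeed, for $\mu>\mu_0$ its slope is $\de_1-2<0$. For $\mu<\mu_0$, using $\al\ge1+\frac\de2$ and $\de_1\ge\frac32-\frac\de4$, its slope is
\[\de_1-\de+\al-4\mu\ge\de_1+\de+\al-4\ge\frac{5\de-6}4\ge0.\]
Since $c(\mu_0)=\al-\frac12(2-\de_1)(2-\de)$, for every $\mu\ge0$ we have
\[\frac{\al^2}2-c(\mu)\ge\frac{(\al-1)^2-(\beta-1)^2}2\ge\frac{\epsilon^2}2.\]
The expected number of $k$-cliques in $G'$ is therefore at most
\[\Big(\frac k2+1\Big)\,2^{k/2-(\epsilon^2/2)\log^2n},\]
which tends to $0$ because $k=O(\log n)$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
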